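\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{On the Rigidity of Quasi-integrable Deformations of the KdV System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous charges of a deformed KdV equation are known to be asymptotically conserved when the solution has definite space-time parity. We replace this sufficient condition by a necessary and sufficient one, at first order in the deformation parameter. A local polynomial functional is shown to have zero time integral along every multi-soliton if and only if it is a total time derivative. Hence a charge is quasi-conserved in all collisions exactly when a local correction removes its anomaly. The Hamiltonian deformations with this property are listed completely, with no restriction on degree or differential order, and no fixed number of solitons suffices to recognize them. For an analytic potential three solitons do suffice: unless the equation is of KdV--Gardner type, every higher charge changes in almost every three-soliton collision. For smooth potentials we also prove that exact solutions of the deformed equation exchange momentum between their solitons by the predicted amount, permanently.
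\end{abstract}

\noindent{\bf Keywords and Keyphrases}: Quasi-integrable deformation, KdV equation, multi-soliton collision, Liv\v sic theorem.

\section{Introduction}
The Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0
\end{equation}
has infinitely many conserved charges, and its solitons collide elastically. Ferreira and Zakrzewski \cite{FZ} observed, in the sine-Gordon model, that part of such a structure can survive a deformation. The charges then obey anomalous conservation laws: they vary during a collision but return afterwards to their earlier values. These models are called quasi-integrable (QI).

For KdV the idea was developed by ter Braak, Ferreira and Zakrzewski \cite{BFZ} and by Blas, Ochoa and Suarez \cite{BOS}. Abhinav and Guha \cite{AG} gave a general scheme in which the Hamiltonian is deformed. They proposed adding $u^m$ or $u\,\p_x^{2n}u$ to its density, or replacing $u^3$ by $u^{3+3\eps}$, and left open which of these systems are QI. In these papers, as in the more recent \cite{Blas,ABCO}, the analytic argument for asymptotic conservation is that the anomaly is odd when the solution is even under a space-time reflection. This says nothing about a generic collision of three or more solitons, which has no such symmetry.

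Two other lines of work are close to the question. The first is algebraic. Kodama \cite{Kod} found obstacles to correcting the KdV charges under a perturbation. Hiraoka and Kodama \cite{HK} list the lowest ones, compute formally their effect on two solitons, and note that some are invisible to two solitons. Zakharov and Schulman \cite{ZS} tied additional integrals to the vanishing of resonant amplitudes of small waves. Deformations that do admit corrected charges can be built from currents and their products \cite{BBL,SZ,SM,VMSM}. The second line is dynamical. Kivshar and Malomed \cite{KM} found by formal perturbation theory that three solitons of a nearly integrable model can exchange energy at first order while two cannot; see also \cite{DKK}. Rigorous results for generalized KdV equations \cite{MM,Mun,Quartic} concern the inelasticity of two-soliton collisions. In particular Mu\~noz \cite{Mun} singled out the Gardner family by colliding two small solitons of very different sizes. There the speeds change at second order in the deformation.

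The present work settles the first-order question for all local polynomial deformations, without a parity assumption. The main result, Theorem \ref{livsic}, is an analogue of the theorem of Liv\v sic \cite{Liv}, with multi-solitons in place of periodic orbits: a local functional with zero integral along all of them is a time derivative. Thus every algebraic obstacle, of any weight, shows up in some soliton collision. Theorem \ref{class} lists the Hamiltonian deformations that no collision detects, and the three families of \cite{AG} are then decided. To our knowledge neither this equivalence nor a rigorous first-order exchange law for deformed KdV solitons (Theorem \ref{pde}) has been obtained before.

Section \ref{S2} sets up the anomalies on multi-solitons. Section \ref{S3} proves the general criterion and the classification. Section \ref{S4} treats potential deformations and the exact deformed dynamics, and Section \ref{S5} concludes.

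\section{Quasi-Integrable Deformation of the KdV Equation}\label{S2}

\subsection{The hierarchy and its symbols}
Let $\cA$ be the space of real polynomials in $u,u_x,u_{xx},\dots$ without constant term, and $\cF=\cA/\p_x\cA$ the space of local functionals. The \emph{degree} of a monomial is its number of factors. Its \emph{weight} counts $2$ for each factor and $1$ for each derivative, so it is at least twice the degree.

We use the standard facts on the KdV hierarchy \cite{Dickey}. The charges $Q_n=\int h_n\,dx$, $n\ge-1$, have weight $2n+4$, with
\[
h_{-1}=u,\quad h_0=\tfrac12u^2,\quad h_1=\tfrac12u_x^2-u^3,\quad h_n=\tfrac12(\p_x^nu)^2+(\text{degree}\ge3).
\]
Up to constant factors they are the charges produced by Abelianization in \cite{BFZ,AG}. The flows $D_nu=\p_x(\delta Q_n/\delta u)$, $n\ge0$, commute and preserve all the charges. The flow $D_1$ is \eqref{kdv}, with Hamiltonian $H=Q_1$. Since $\p_x$ is injective on $\cA$, there are unique currents $j_{m,n}\in\cA$ with
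\begin{equation}\label{curr}
D_nh_m=\p_xj_{m,n},\qquad\text{and}\qquad D_nj_m=D_1j_{m,n}\quad\text{for } j_m:=j_{m,1}.
\end{equation}

The \emph{symbol} \cite{GD,SW} of a density of degree $d$ is the coefficient of $Y_1\cdots Y_d$ obtained on substituting $u=\sum_iY_i$ with $\p_xY_i=\xi_iY_i$. Write $e_l$ for the elementary symmetric polynomials of $\xi_1,\dots,\xi_d$ and $s_l=\sum_i\xi_i^l$. As $\p_x$ multiplies the symbol by $e_1$, symbols identify the degree $d$ part of $\cF$ with $\R[e_2,\dots,e_d]$. The \emph{leading symbol} of a functional is that of its part of lowest degree. On that part $D_n$ acts as multiplication by $(-1)^ns_{2n+1}$; in particular $D_1$ acts as $-3e_3$. Expanding $\log(1+\sum e_lz^l)=\sum(-1)^{l-1}s_lz^l/l$ gives, for $d\ge5$,
\begin{equation}\label{waring}
s_{2l}=2(-e_2)^l+\cdots\quad(l\ge1),\qquad s_{2l+1}=(2l+1)\,e_5(-e_2)^{l-2}+\cdots\quad(l\ge2),
\end{equation}
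where the dots stand for other monomials.

\subsection{Multi-solitons}
For $0<k_1<\dots<k_N$ and $a\in\R^N$ put $\theta_i=k_i(x-a_i)-k_i^3t$. The $N$-soliton is
\begin{equation}\label{tau}
U=2\p_x^2\log\tau,\qquad \tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{\substack{i,l\in S\\ i<l}}\Big(\frac{k_i-k_l}{k_i+k_l}\Big)^2\prod_{i\in S}e^{\theta_i}.
\end{equation}
The higher flows only move its positions \cite{Dickey}:
\begin{equation}\label{flows}
D_nU=-\sum_i(-k_i^2)^n\,\p_{a_i}U .
\end{equation}
On the single soliton $R_k=\frac12k^2\,{\rm sech}^2(kx/2)$ this says $\delta Q_n/\delta u=(-k^2)^nR_k$. Together with $Q_0(R_k)=k^3/3$ it gives the values $q_n(k):=Q_n(R_k)$ and the currents:
\begin{equation}\label{one}
q_{-1}=2k,\qquad q_n=\frac{(-1)^nk^{2n+3}}{2n+3}\ \ (n\ge0),\qquad j_n=-k^2h_n\ \text{ on }R_k .
\end{equation}

We shall regard $U$ as a function of independent variables $\theta_i$. For $\sigma\in\{\pm1\}^N$ set
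\[
Y_i=e^{\sigma_i\theta_i},\qquad \xi_i=\sigma_ik_i,\qquad\text{so that}\quad\p_x=\sum_i\xi_iY_i\p_{Y_i}.
\]
The $2^N$ charts $Y\in[0,\infty)^N$ cover the compact cube $[-\infty,\infty]^N$, and each has a vertex as its origin. Dividing $\tau$ by the term that dominates at this vertex does not change $U$, and leaves a polynomial in $Y$ with positive coefficients and constant term $1$. Hence $U$ is real-analytic on the closed cube, and in each chart
\begin{equation}\label{vertex}
U=\sum_ib_iY_i+O(|Y|^2),\qquad b_i>0 .
\end{equation}
Also, $U$ is twice the variance of $\sum_{i\in S}k_i$ when $S$ is weighted by its term in $\tau$. So $U>0$ away from the vertices, and
\begin{equation}\label{size}
U\asymp\sum_ie^{-|\theta_i|},\qquad |\p_\theta^\alpha U|\le C_\alpha U .
\end{equation}

Let $f$ be Lipschitz on the cube and zero at its vertices. As $t\to\pm\infty$,
\begin{equation}\label{asym}
f(\theta(x,t))=\sum_if_i^\pm(\theta_i)+O\Big(e^{-\gamma|t|}\sum_ie^{-\gamma|x-k_i^2t|}\Big),
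\end{equation}
where $f_i^\pm$ is the restriction of $f$ to an edge in the direction $\theta_i$. Here and below $\gamma>0$ is a small constant. Indeed, if the $i$-th soliton is the nearest to $x$, then $|\theta_l|\gtrsim|t|+|x-k_i^2t|$ for all $l\ne i$. On such an edge $U$ is a translate of $R_{k_i}$. Therefore, for $W\in\cF$, the \emph{Melnikov potential}
\begin{equation}\label{mel}
M_W(k,a)=\int_{-\infty}^\infty\Big[W(U(t))-\sum_iW(R_{k_i})\Big]dt
\end{equation}
converges exponentially. Estimate \eqref{asym} applies also to $\theta$-derivatives of the density, and for slightly complex $a$. So $M_W$ can be differentiated under the integral and is real-analytic in $a$.

\subsection{Quasi-conservation}
Consider the deformed equation, with its anomalous conservation laws
\begin{equation}\label{def}
u_t+6uu_x+u_{xxx}=\eps K,\quad K\in\cA;\qquad\frac{dQ_n}{dt}=\eps W_n,\quad W_n=\int K\,\frac{\delta Q_n}{\delta u}\,dx .
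\end{equation}
In the order-by-order expansion about a multi-soliton $U$, the coefficient of $\eps$ in the net change of $Q_n$ is the integrated anomaly
\[
\Gamma_n(U)=\int_{-\infty}^\infty W_n(U(t))\,dt .
\]

\begin{defi}
The charge $Q_n$ is \emph{quasi-conserved at first order} if $\Gamma_n(U)$ converges and vanishes for every multi-soliton $U$. The deformation is \emph{QI at first order} if this holds for all $n$.
\end{defi}

The scheme of \cite{AG} is the Hamiltonian case $H\to H+\eps P$, $K=\p_x(\delta P/\delta u)$, once a factor $2/3$ is absorbed in $\eps$. Then $W_{-1}=0$ and $W_n=-D_nP$ for $n\ge0$, so \eqref{flows} gives
\begin{equation}\label{gam}
\Gamma_n=\sum_i(-k_i^2)^n\Delta_i,\qquad\Delta_i:=\frac{\p M_P}{\p a_i},\qquad\sum_i\Delta_i=\sum_ik_i^2\Delta_i=0 .
\end{equation}
The last two relations express the invariance of $M_P$ under translations of $x$ and $t$. By the Vandermonde determinant, all $\Gamma_n$ vanish exactly when all $\Delta_i$ do. For $N\le2$ this is automatic, in agreement with \cite{KM}. Two-soliton collisions therefore cannot distinguish between Hamiltonian deformations at this order.

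\section{General Criterion for Quasi-integrability and the Admissible Deformations}\label{S3}

\subsection{Resonant collisions}
The potential $M_W$ integrates a function on the cube over a family of parallel planes. The next lemma recovers local information from these integrals. It is a counterpart, for real exponentials, of the resonance argument of \cite{ZS}. It uses the classical fact that poles of a Mellin transform record Taylor coefficients (see \cite{NP} for several variables).

Fix a chart. Call $\nu\in(0,\infty)^N$ \emph{resonant} if
\begin{equation}\label{res}
\sum_i\nu_i\xi_i=\sum_i\nu_i\xi_i^3=0 .
\end{equation}
Let $f(\theta)$ be the density of $W$ evaluated on $U$. For a multi-index $\mu$ with all $\mu_i\ge1$ put
\[
I_\mu(\nu)=\int_{\R^N}Y^{\mu-\nu}\,\p_Y^\mu f\ d\theta .
\]

\begin{lem}\label{key}
\emph{(a)} If $M_W(k,\cdot)$ is constant and $\nu$ is resonant, then $I_\mu(\nu)=0$ whenever the integral converges absolutely.

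\emph{(b)} If $f$ is smooth on the cube, then $I_\mu(\nu)$ converges absolutely for $0<\nu_i<\mu_i$, and
\[
\lim_{r\uparrow1}\ (1-r)^N\mu_1\cdots\mu_N\,I_\mu(r\mu)=\p_Y^\mu f(0).
\]
In particular, if $f$ is smooth, $M_W(k,\cdot)$ is constant and $\mu$ is resonant, then $\p_Y^\mu f(0)=0$.
\end{lem}

\begin{proof}
(a) The operator $Y^\mu\p_Y^\mu=\prod_i\prod_{0\le l<\mu_i}(\sigma_i\p_{\theta_i}-l)$ has constant coefficients and no constant term, and $\p_{\theta_i}=-k_i^{-1}\p_{a_i}$. Applying it to \eqref{mel} shows that $g=Y^\mu\p_Y^\mu f$ satisfies $\int dt\int dx\,g=0$ for every $a$. As $(x,t)$ varies, $\theta$ sweeps out a plane parallel to $(k_i)$ and $(k_i^3)$. By \eqref{res}, $Y^{-\nu}$ is constant on each such plane. Fubini's theorem gives (a).

(b) Where $Y_i\ge1$, use the coordinate $1/Y_i$, in which $Y_i^{\mu_i}\p_{Y_i}^{\mu_i}$ has smooth coefficients. This gives
\begin{equation}\label{gbound}
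|g|\le C\prod_i\min(1,Y_i)^{\mu_i},
\end{equation}
and hence convergence. The expression under the limit is the integral of $\p_Y^\mu f$ against the measure $\prod_i(1-r)\mu_iY_i^{(1-r)\mu_i-1}dY_i$. On $[0,1]^N$ this is a probability measure that concentrates at $0$ as $r\uparrow1$. By \eqref{gbound} the remaining region contributes $O(1-r)$.
\end{proof}

The vector $\mu=(1,\dots,1)$ is resonant exactly when $e_1=e_3=0$. For $d\ge5$ let $\Sigma_d$ be the set of $\xi\in\R^d$ with $e_1=e_3=0$ whose entries have distinct nonzero moduli. After reordering, each of its points comes from a chart of a $d$-soliton.

\begin{lem}\label{dense}
For $d\ge5$ the set $\Sigma_d$ is nonempty, and a polynomial in $e_2,\dots,e_d$ that vanishes on it is divisible by $e_3$.
\end{lem}

\begin{proof}
According as $d$ is odd or even, take
\[
\varphi(z)=z\prod_{l=1}^{(d-1)/2}(z^2-l^2)+\delta\qquad\text{or}\qquad\varphi(z)=\prod_{l=1}^{d/2}(z^2-l^2)+\delta z,
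\]
with $\delta\ne0$ small. The roots are real, simple and nonzero. No two are opposite, because $\varphi(z)+\varphi(-z)=2\delta$ in the first case and $\varphi(z)-\varphi(-z)=2\delta z$ in the second. Since $d\ge5$, the coefficients of $z^{d-1}$ and $z^{d-3}$ vanish. The properties of the roots persist under small changes of the other coefficients. So the values of $(e_2,e_4,e_5,\dots,e_d)$ on $\Sigma_d$ contain an open set.
\end{proof}

\begin{lem}\label{symbol}
Let $P\in\cF$ have lowest degree $d\ge5$ and leading symbol $\hat P$. If, for one $n\ge2$, the anomaly $\Gamma_n$ of $P$ vanishes on all $d$-solitons, then $e_3$ divides $\hat P$.
\end{lem}

\begin{proof}
The functional $W=-D_nP$ vanishes on single solitons, so $M_W=\Gamma_n=0$. Choose for it a density with no terms of degree below $d$. By \eqref{vertex}, the coefficient of $Y_1\cdots Y_d$ in this density, at a point of $\Sigma_d$, is $\pm b_1\cdots b_d\,s_{2n+1}\hat P$. By Lemmas \ref{key} and \ref{dense}, $e_3$ divides $s_{2n+1}\hat P$. By \eqref{waring} it does not divide $s_{2n+1}$.
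\end{proof}

\subsection{Hamiltonian deformations}
Let $\cT\subset\cF$ be the span of the total time derivatives $D_1\cF$ and of
\begin{equation}\label{T}
Q_m\ \ (m\ge-1),\qquad J_m=\int j_m\,dx\ \ (m\ge0),\qquad T_{lm}=\int(h_lj_m-h_mj_l)\,dx\ \ (-1\le l<m).
\end{equation}
The $J_m$ and $T_{lm}$ are the KdV forms of the boost and bilocal, or generalized $T\bar T$, deformations of \cite{BBL,SZ}. The next lemma is the known reason why they are weak perturbations \cite{SM,VMSM}.

\begin{lem}\label{easy}
If $P\in\cT$, then $D_nP\in D_1\cF$ for every $n$, and all $\Gamma_n$ vanish.
\end{lem}

\begin{proof}
We have $D_nQ_m=0$ and $D_nD_1G=D_1D_nG$. By \eqref{curr} and integration by parts,
\[
D_nJ_m=D_1\int j_{m,n}\,dx,\qquad D_nT_{lm}=D_1\int(h_lj_{m,n}-h_mj_{l,n})\,dx .
\]
Finally $\int(D_1G)(U(t))\,dt=0$, since by \eqref{asym} $G(U(t))$ has the same limit at $t=\pm\infty$.
\end{proof}

\begin{lem}\label{descent}
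Suppose all terms of $P$ have degree at least $5$ and weight at most $w$. If, for one $n\ge2$, $\Gamma_n$ vanishes on all $N$-solitons with $N\le w/2$, then $P\in D_1\cF$.
\end{lem}

\begin{proof}
If $P\ne0$, its lowest degree $d$ is at most $w/2$. By Lemma \ref{symbol}, $\hat P=-3e_3\hat G$ for some $G$ of degree $d$ and weight at most $w-3$. Then $P-D_1G$ has only terms of degree above $d$, and it satisfies the same hypotheses by Lemma \ref{easy}. Degrees cannot exceed $w/2$, so repeating this step ends at zero.
\end{proof}

\begin{lem}\label{low}
Every $P\in\cF$ of weight at most $w$ is congruent modulo $\cT$ to a functional of weight at most $w$ whose terms all have degree at least $5$.
\end{lem}

\begin{proof}
The space $\cT$ is graded by weight. So it suffices to show that the leading symbols of elements of $\cT$ span $\R[e_2,\dots,e_d]$ for each $d\le4$. The charges do this for $d=1,2$. For $d=3,4$, the space $D_1\cF$ supplies all multiples of $e_3$, and we work modulo these. For $m\ge0$ the quadratic parts of $h_m$ and $j_m$ have symbols
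\[
(\xi_1\xi_2)^m\qquad\text{and}\qquad-(\xi_1^2-\xi_1\xi_2+\xi_2^2)(\xi_1\xi_2)^m,
\]
while $j_{-1}=-u_{xx}-3u^2$.

\emph{Degree three.} The leading symbol of $T_{-1,m}$ is $3\sum_{i<l}(\xi_i\xi_l)^{m+1}\equiv3e_2^{m+1}$. The constants are supplied by $J_0-3Q_1=\int u^3dx$.

\emph{Degree four.} Reduction modulo $e_3$ is restriction to $(\xi,-\xi,\eta,-\eta)$. It leaves the symmetric polynomials in $X=-\xi^2$ and $X'=-\eta^2$. For $0\le l<m$, the symbol of $T_{lm}$ is a sum over splittings of the four variables into two pairs. The splittings that mix $\xi$ with $\eta$ contribute zero, and the others give
\[
3(X'-X)(X^lX'^m-X^mX'^l).
\]
These span the symmetric polynomials that vanish at $X=X'$. It remains to find, for each $m\ge1$, a quartic leading symbol of weight $2m+6$ that does not vanish there.

The functional $J_m-3Q_{m+1}$ has this weight and no terms of degree below three. Its cubic part is removed by a multiple of $T_{-1,m-1}$ and an element of $D_1\cF$. Suppose that the quartic symbol of the result vanished at $X=X'$. Then it too could be removed by the $T$'s and $D_1\cF$, and the remainder would lie in $D_1\cF$ by Lemmas \ref{easy} and \ref{descent}. All the $T$'s and all of $D_1\cF$ vanish on $R_k$, so $J_m-3Q_{m+1}$ would vanish on $R_k$. But by \eqref{one} its value is
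\[
(-1)^{m+1}k^{2m+5}\Big(\frac1{2m+3}-\frac3{2m+5}\Big)\ne0 .\qedhere
\]
\end{proof}

\begin{theo}\label{class}
Let $P\in\cF$ have weight at most $w$. For the deformation $H+\eps P$ the following are equivalent.
\begin{enumerate}
\item[(a)] For one $n\ge2$, $\Gamma_n$ vanishes on all $N$-solitons with $N\le w/2$.
\item[(b)] The deformation is QI at first order.
\item[(c)] For every $n$ there is $G_n\in\cF$ with $\frac d{dt}(Q_n-\eps G_n)=O(\eps^2)$ identically in $u$.
\item[(d)] $P\in\cT$.
\end{enumerate}
\end{theo}

\begin{proof}
Condition (c) says $W_n=D_1G_n$. So Lemma \ref{easy} and its proof give (d)$\Rightarrow$(c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. Assume (a). Subtracting an element of $\cT$ does not change $\Gamma_n$, so by Lemma \ref{low} we may suppose that all terms of $P$ have degree at least $5$. Lemma \ref{descent} gives (d).
\end{proof}

In particular every deformation of weight at most $9$ is QI at first order. The same lemmas show that the monomials in $e_2,e_4,e_5,\dots,e_d$, for all $d\ge5$, are the symbols of a basis of $\cF/\cT$. The first of these obstructions is $\int u^5dx$.

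The number of solitons in (a) has to grow with $P$.

\begin{prop}\label{noN}
For every $N\ge4$ there is $P\in\cF$ whose integrated anomalies all vanish in every collision of at most $N$ solitons, while each $\Gamma_n$, $n\ge2$, is nonzero on some $(N+1)$-soliton.
\end{prop}

\begin{proof}
Take $P=\int\det\big(\p_x^{2l}\,\delta Q_m/\delta u\big)_{0\le l,m\le N}\,dx$. By \eqref{flows}, on a solution with at most $N$ solitons the $N+1$ gradients obey a linear relation with constant coefficients. So $P$ vanishes on these solutions and $M_P=0$. The lowest degree of $P$ is $N+1$, with leading symbol $\pm\prod_{i<l}(\xi_i^2-\xi_l^2)^2$. This does not vanish on $\Sigma_{N+1}$, and Lemma \ref{symbol} applies.
\end{proof}

\subsection{Arbitrary local deformations}
We now come to the main result.

\begin{theo}\label{livsic}
A functional $W\in\cF$ satisfies $\int_{-\infty}^\infty W(U(t))\,dt=0$ for every multi-soliton $U$ if and only if $W=D_1G$ for some $G\in\cF$. If $W$ has weight at most $w$, it is enough to test $N\le\max(2,w/2)$.
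\end{theo}

\begin{proof}
Sufficiency was shown in Lemma \ref{easy}. Conversely, the case $N=1$ gives $W(R_k)=0$, so $M_W=0$ for all the tested $N$. By \eqref{gam}, $P=W$ satisfies condition (a) of Theorem \ref{class}. Hence
\[
W=\sum\alpha_mQ_m+\sum\beta_mJ_m+\sum\lambda_{lm}T_{lm}+D_1G
\]
with finite sums. The terms $Q_m$ and $D_1G$ do not contribute to $M_W$. For the others use
\[
\frac d{dt}\int xh_m\,dx=-J_m,\qquad\frac d{dt}\iint_{y<x}h_l(y)h_m(x)\,dy\,dx=-T_{lm}.
\]
In a two-soliton collision the solitons change order. By \eqref{tau} they are displaced by $-\phi/k_1$ and $\phi/k_2$, where $\phi=2\log\frac{k_2+k_1}{k_2-k_1}$. Integrating in time with the help of \eqref{asym},
\[
0=M_W=-\phi\sum_m\beta_m\Big(\frac{q_m(k_2)}{k_2}-\frac{q_m(k_1)}{k_1}\Big)+\sum_{l<m}\lambda_{lm}\big(q_l(k_2)q_m(k_1)-q_l(k_1)q_m(k_2)\big).
\]
Both sums are polynomials and $\phi$ is not rational, so both vanish. Each $q_m$ is a nonzero multiple of $k^{2m+3}$, so all $\beta_m$ and $\lambda_{lm}$ are zero. Then $W(R_k)=0$ forces all $\alpha_m=0$.
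\end{proof}

Taking $W=W_n$ gives a criterion that needs no Hamiltonian structure.

\begin{cor}
For any $K\in\cA$ in \eqref{def} and any $n$, the charge $Q_n$ is quasi-conserved at first order if and only if there is $G\in\cF$ with $\frac d{dt}(Q_n-\eps G)=O(\eps^2)$ identically in $u$.
\end{cor}

\subsection{Higher dispersion: An example}
We apply these results to the higher-derivative family of \cite{AG}.

\begin{prop}\label{disp}
The equation $u_t+6uu_x+u_{xxx}=\eps\,\p_x^{2n+1}u$ is QI at first order if and only if $n\le2$.
\end{prop}

\begin{proof}
Here $P=\frac12\int u\,\p_x^{2n}u\,dx$, which has weight at most $8$ for $n\le2$. Let $n\ge3$ and $\xi\in\Sigma_5$. After a positive rescaling of the $Y_i$, the normalized $\tau$ is \eqref{tau} with $(k_i,e^{\theta_i})$ replaced by $(\xi_i,Y_i)$. By Cauchy's formula it equals $\det\big(\delta_{il}+2\xi_iY_i/(\xi_i+\xi_l)\big)$. Put $\xi_S=\sum_{i\in S}\xi_i$. The coefficient of $\prod_{i\in S}Y_i$ in $U$ is then $2\xi_S^2C_S$, where
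\[
C_S=(-1)^{|S|-1}\sum_{\pi}\prod_{i\in S}\frac{2\xi_i}{\xi_i+\xi_{\pi(i)}}
\]
and $\pi$ runs over the cycles of full length on $S$. When $e_1=e_3=0$ one has $\xi_{12}\xi_{13}\xi_{23}=-\xi_4\xi_5\xi_{45}$ and $\prod_{i<l\le4}\xi_{il}=-\xi_5e_5$. Hence
\[
C_{123}C_{45}=\frac{64\,\xi_1\xi_2\xi_3}{\xi_{45}^3},\qquad C_{1234}C_5=\frac{64\,(e_2+\xi_5^2)}{\xi_5^2}.
\]
The coefficient of $Y_1\cdots Y_5$ in $\frac12U\p_x^{2n}U$ is therefore $256\,O_n$, with
\[
O_n=\sum_i\xi_i^{2n+2}(e_2+\xi_i^2)+e_5\sum_{i<l}\frac{(\xi_i+\xi_l)^{2n+1}}{\xi_i\xi_l}.
\]
Use $\xi_i^4+e_2\xi_i^2=e_5/\xi_i-e_4$ in the first sum and the binomial theorem in the second. Since $s_{-1}=e_4/e_5$ and $s_1=s_3=0$,
\[
O_n/e_5=(1-4^n)s_{2n-1}+\sum_{l=0}^{n-3}\binom{2n+1}{2l+1}s_{2l}\,s_{2n-1-2l}.
\]
By \eqref{waring} and $s_0=5$, the coefficient of $e_5(-e_2)^{n-3}$ in this polynomial is
\[
(2n-1)(6n+4-4^n)+2\sum_{l=0}^{n-3}\binom{2n+1}{2l+1}(2n-1-2l)=-(4n^2-1)(n+1)(n-2).
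\]
The last equality holds because the sum extended to $l=n$ equals $(2n-1)4^n/2$. So $O_n\not\equiv0$ on $\Sigma_5$ by Lemma \ref{dense}, and $M_P$ is not constant by Lemma \ref{key}.
\end{proof}

As a check, for $P=\int\big(\frac\alpha2u\,\p_x^6u+\frac\beta{20}u^5\big)dx$ the coefficient of $Y_1\cdots Y_5$ is $64e_5^2(-560\alpha+3\beta)$. The same combination of the coefficients of $\p_x^7u$ and $u^3u_x$ appears in Kodama's first obstacle \cite[Proposition 3.1]{HK}.

\section{Perturbative QI Deformation: Potentials}\label{S4}
We now take $P=\int F(u)\,dx$, that is,
\begin{equation}\label{gkdv}
u_t+6uu_x+u_{xxx}=\eps\,\p_xF'(u),\qquad F(0)=F'(0)=0 .
\end{equation}
Besides smooth $F$ we allow $F=u^m$ with real $m>1$, and $F=u^3\log u$. Up to a factor, the latter is the first-order term of the deformation $u^3\to u^{3+3\eps}$ of \cite{AG}. In each case \eqref{size} shows that $F(U)$ and its $\theta$-derivatives are Lipschitz on the cube and vanish at the vertices. So \eqref{mel}, \eqref{gam} and Lemma \ref{key} apply. For analytic $F$ and for the two singular types, $M_P$ is analytic in $a$, because a small imaginary shift of $\theta$ multiplies $U$ by a factor uniformly close to $1$.

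\subsection{Three-soliton collisions}
For $N=3$, solving \eqref{gam} gives
\begin{equation}\label{three}
\Delta_i=\frac{\Gamma_2}{\prod_{l\ne i}(k_i^2-k_l^2)},\qquad\Gamma_n=(-1)^n\,\Gamma_2\sum_{|\alpha|=n-2}k_1^{2\alpha_1}k_2^{2\alpha_2}k_3^{2\alpha_3}\quad(n\ge2).
\end{equation}
These numbers are all zero or all nonzero. In the second case we call the collision \emph{anomalous}.

\begin{theo}\label{pot}
\emph{(i)} Let $F$ be real-analytic on $\R$. If $F$ is a polynomial of degree at most $4$, then \eqref{gkdv} is QI at first order. Otherwise the three-soliton collision is anomalous for almost every $(k,a)$.

\emph{(ii)} If $F=u^3\log u$, or $F=u^m$ with $m>1$ not an integer, then for every $k$ the three-soliton collision is anomalous for almost every $a$.
\end{theo}

\begin{proof}
By analyticity in $a$, it suffices to decide whether $M_P(k,\cdot)$ is constant. We use the chart $\sigma=(+,-,+)$. Its resonant vectors are the positive multiples of $\omega(k)$, where
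\[
\omega_i\propto\Big(k_i\prod_{l\ne i}|k_i^2-k_l^2|\Big)^{-1},\qquad\omega_1+\omega_2+\omega_3=1 .
\]

(i) Quartic polynomials have weight at most $8$, so Theorem \ref{class} covers them. In the remaining case, subtract one and assume $F=\lambda u^m+O(u^{m+1})$ with $\lambda\ne0$ and $m\ge5$. Put $p=m-3\ge2$. The function $ps^3-2+(2-ps)^3$ is positive at $s=0$ and negative at $s=1/p$, so it has a zero $s$ in between. Then $k^*=(s,1,2-ps)$ is increasing, and $\mu=(p,2,1)$ is resonant for it, so $\mu=m\,\omega(k^*)$. By \eqref{vertex},
\[
\p_Y^\mu F(U)\big|_{Y=0}=\lambda\,m!\,b_1^pb_2^2b_3\ne0 .
\]
By Lemma \ref{key}(b), the analytic function $\rho\mapsto I_\mu(\rho\,\omega(k^*))$ on $(0,m)$ is not identically zero. Fix $\rho\in(0,1)$ at which it is nonzero. For this $\rho$ the integral $I_\mu(\rho\,\omega(k))$ converges for every $k$. It is analytic in $k$, since \eqref{gbound} holds locally uniformly for slightly complex $k$. So it is nonzero for almost every $k$, and for those $k$ Lemma \ref{key}(a) shows that $M_P$ is not constant.

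(ii) Set $m=3$ in the logarithmic case. Fix $k$, put $\nu=m\,\omega(k)$, and choose integers $\mu_i>\nu_i$. Then $|\mu|>m$, so $F^{(|\mu|)}(u)=\lambda u^{m-|\mu|}$ with $\lambda\ne0$. We show that $I_\mu(r\nu)$ converges for $\frac12\le r<1$ and is unbounded as $r\uparrow1$. Lemma \ref{key}(a) then finishes the proof.

On $[0,1]^3$, the chain rule with \eqref{vertex} and \eqref{size} gives
\[
\p_Y^\mu F(U)=\lambda\,b^\mu\,(b\cdot Y)^{m-|\mu|}+O\big(|Y|^{m-|\mu|+1/2}\big).
\]
Pass to polar coordinates in $Y$. The angular integrals stay finite because $\mu_i>\nu_i$. The main term has one sign and radial factor $\varrho^{m(1-r)-1}d\varrho$, so its integral has size $(1-r)^{-1}$. The integral of the error stays bounded.

In any other octant of $\theta$, let $S\ne\{1,2,3\}$ be the set of $i$ with $Y_i\le1$, and put $y_i=e^{-|\theta_i|}$. For any $\delta>0$ the chain rule bounds the integrand by
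\[
C|y|^{m-\delta}\prod_{i\in S}(y_i/|y|)^{\mu_i}y_i^{-r\nu_i}\prod_{i\notin S}y_i^{r\nu_i}.
\]
Each $y_i$ has a positive exponent here, and the total degree is at least $\min_i\nu_i-\delta$. For small $\delta$ this is integrable against $\prod dy_i/y_i$, uniformly for $\frac12\le r\le1$.
\end{proof}

\subsection{The deformed solutions}
It remains to show that the $\Delta_i$ and $\Gamma_n$ describe exact solutions of \eqref{gkdv}. Fix an $N$-soliton $U$. Put $c_i=k_i^2$, $c_0=0$ and $\bar c_i=(c_{i-1}+c_i)/2$. For $t>0$ define
\[
\psi_1=1,\qquad\psi_i=\tfrac12\big[1+\tanh\big(\tfrac14k_1(x-\bar c_it)\big)\big]\ \ (2\le i\le N),\qquad\psi_{N+1}=0,
\]
\[
\mathcal I_i=\tfrac12\int\psi_iu^2dx,\qquad\Pi_i=\mathcal I_i-\mathcal I_{i+1}.
\]
Thus $\Pi_i$ is the momentum that travels with the $i$-th soliton. For $t<0$ it is defined through the symmetry $(x,t)\to(-x,-t)$ of \eqref{gkdv}. We write $\|\cdot\|$ for the $H^1$ norm and $\ell=\log(1/|\eps|)$.

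\begin{theo}\label{pde}
Let $F\in C^\infty(\R)$. Let $u$ solve \eqref{gkdv} with $\|u(0)-U(0)\|=O(\eps)$, and with $u(0)$ bounded in every $H^s$ uniformly in $\eps$. For small $\eps\ne0$ the solution is global, and for $|t|\ge\ell^2$ it lies within $O(|\eps|\ell^8)$ in $H^1$ of a sum of translates of $R_{k_1},\dots,R_{k_N}$. The limits $\Pi_i(\pm\infty)$ exist, and
\begin{equation}\label{exch}
\Pi_i(+\infty)-\Pi_i(-\infty)=\eps\Delta_i+O(\eps^2\ell^{18}).
\end{equation}
Moreover, for each $n$ and uniformly for $\ell^2\le T\le|\eps|^{-1/2}$,
\begin{equation}\label{charges}
Q_n(u(T))-Q_n(u(-T))=\eps\,\Gamma_n(U)+O(|\eps|^{5/4}).
\end{equation}
\end{theo}

\begin{proof}
Step 2 adapts the localized energy of Martel \cite{Mar}, and Step 3 is the argument of Martel, Merle and Tsai \cite{MMT}. We give both because the constants must be uniform in $\eps$. By symmetry it suffices to make the estimates for $t\ge0$.

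The bounds below keep $u$ in a fixed interval, so we may cut $F$ off outside it. Then data in $H^s$, $s\ge2$, have global solutions in $H^s$ that conserve $Q_0$ and $H+\eps P$ \cite{Kato}. Put $V(u)=u^3-\eps F(u)$ and $c(x,t)=\sum_i(c_i-c_{i-1})\psi_i$. Then $c_x\ge0$ and $c_t+c_{xxx}\le-\frac12c_1c_x$.

We use Weinstein's inequality \cite{Wei} in its localized form \cite[Lemma 4]{MMT}, which requires of the weight only that $c\ge c_1$ and that $c$ be close to $c_i$ near the $i$-th soliton. Let $t$ be large, let $|x_i/t-c_i|$ be small, and put $R_i=R_{k_i}(\cdot-x_i)$ and $R=\sum R_i$. There is $\lambda_0>0$ such that, if $z$ is $L^2$-orthogonal to all $R_i'$, then
\begin{equation}\label{coer}
\mathcal B(z):=\int(z_x^2-6Rz^2+cz^2)\,dx\ge\lambda_0\|z\|^2-C\sum_i\Big(\int R_iz\,dx\Big)^2 .
\end{equation}

\emph{Step 1: the exchange identity.} Let $v=u-U$ and $Z_i=2k_i\p_x\p_{\theta_i}\log\tau$. By \eqref{asym}, $Z_i$ tends exponentially to the $i$-th soliton of $U$ as $t\to\pm\infty$. The function $\p_xZ_i=-\p_{a_i}U$ solves the linearized KdV equation, so $(\p_t+\p_x^3+6U\p_x)Z_i=0$. Hence $\pi_i=\int Z_iv\,dx$ obeys
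\begin{equation}\label{pi}
\dot\pi_i=\int\p_xZ_i\,\big(3v^2-\eps F'(u)\big)dx=\eps\,\p_{a_i}P(U)+O\big(\|v\|^2+|\eps|\|v\|\big),
\end{equation}
and $\p_{a_i}P(U)=O(e^{-\gamma|t|})$.

\emph{Step 2: polynomial growth up to $T_*=\ell^2$.} Put
\[
\cN_0=V(U+v)-V(U)-V'(U)v,\quad\cN_1=V'(U+v)-V'(U),\quad\cN_2=\cN_1-V''(U)v .
\]
Then $v_t=-(v_{xx}+\cN_1)_x+\eps F'(U)_x$. For $\mathcal E=\int(\frac12v_x^2+\frac12cv^2-\cN_0)\,dx$, integration by parts gives
\[
\dot{\mathcal E}=\int\Big[-\tfrac32c_xv_x^2+\tfrac12(c_t+c_{xxx})v^2+c_x(v\cN_1-\cN_0)-(U_t+cU_x)\cN_2\Big]dx+O(|\eps|\|v\|).
\]
The same identity holds with $c$ replaced by a large constant. With Gronwall's lemma it gives $\|v\|\le C_1|\eps|$ on any fixed interval $[0,T_0]$. Below, $C_1$ may depend on $T_0\ge1$, while $C$ does not.

For $t\ge T_0$, both $c_xU$ and $U_t+cU_x$ are $O(e^{-\gamma t})$. Also $|\cN_2|\le Cv^2$ and $|v\cN_1-\cN_0|\le C(U+|v|+|\eps|)v^2$. So, while $v$ is small,
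\begin{equation}\label{E}
\dot{\mathcal E}\le Ce^{-\gamma t}\|v\|^2+C|\eps|\|v\| .
\end{equation}
Let the $R_i$ be the outgoing solitons of $U$, and write $v=z+\sum\alpha_iR_i'$ with $z$ orthogonal to all $R_i'$. Recall that $(-\p_x^2+c_i-6R_i)R_i'=0$ and $\int R_iR_i'=0$. Then \eqref{coer} and the equation for $v$ give
\begin{align}
\lambda_0\|z\|^2&\le2\mathcal E+C\sum_i\pi_i^2+C\big(e^{-\gamma t}+|\eps|+\|v\|\big)\|v\|^2,\label{z}\\
\Big|\frac d{dt}\int vR_i'\,dx\Big|&\le C\big(\|z\|+e^{-\gamma t}\|v\|+\|v\|^2+|\eps|\big).\label{al}
\end{align}
Suppose $\|v\|\le A|\eps|t^4$ on an interval $[T_0,T']$ with $T'\le T_*$, and let $\eps$ be small in terms of $A$ and $T_0$. By \eqref{pi}, $|\pi_i|\le C_1|\eps|$. By \eqref{E} and \eqref{z},
\[
\|z\|\le|\eps|\big(C_1+CAe^{-\gamma T_0/4}+C\sqrt A\,t^{5/2}\big).
\]
Integrating \eqref{al} then gives
\[
\|v\|\le|\eps|\,t\,\big(C_1+CAe^{-\gamma T_0/4}+C\sqrt A\,t^{5/2}\big).
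\]
This is at most $\frac12A|\eps|t^4$ if first $T_0$ and then $A$ are chosen large. By continuity, $\|v\|\le C\eta$ on $[0,T_*]$, where $\eta=|\eps|\ell^8$.

Since $e^{-\gamma T_*}=O(\eps^2)$, we have $\Pi_i(\pm T_*)=k_i^3/3+\pi_i(\pm T_*)+O(\eta^2)$. Integrating \eqref{pi} yields
\begin{equation}\label{mid}
\Pi_i(T_*)-\Pi_i(-T_*)=\eps\Delta_i+O(\eps^2\ell^{18}).
\end{equation}

\emph{Step 3: later times.} For $t\ge T_*$, as long as $u$ stays near a sum of solitons with $|x_i/t-c_i|$ small, the implicit function theorem gives positions $x_i(t)$ such that $u=R+z$ with $z$ orthogonal to all $R_i'$. We have $\|z(T_*)\|\le C\eta$, and differentiating the orthogonality conditions gives $|\dot x_i-c_i|\le C(\|z\|+|\eps|+e^{-\gamma t})$. Since $\psi_i'R=O(e^{-\gamma t})$ and $z$ is small,
\begin{equation}\label{mono}
\dot{\mathcal I}_i=\int\Big[-\tfrac32\psi_i'u_x^2+\tfrac12(\psi_i'''-\bar c_i\psi_i')u^2+\psi_i'\big(uV'(u)-V(u)\big)\Big]dx\le Ce^{-\gamma t}.
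\end{equation}
Let $\mathcal G=H+\eps P+\sum(c_i-c_{i-1})\mathcal I_i$. Expanding about $R$ and using $R_i''+3R_i^2=c_iR_i$,
\[
\mathcal G=\text{const}+\tfrac12\mathcal B(z)+O\big(|\eps|\|z\|+\|z\|^3+e^{-\gamma t}\big),\qquad\Pi_i=\frac{k_i^3}3+\int R_iz\,dx+O\big(\|z\|^2+e^{-\gamma t}\big).
\]
By \eqref{mono}, each difference $\mathcal I_i(T_*)-\mathcal I_i(t)$ is at least $-C\eta^2$. Their combination with the positive coefficients $c_i-c_{i-1}$ equals $\mathcal G(T_*)-\mathcal G(t)=O(\eta^2+\|z\|^2)$. Hence
\begin{equation}\label{late}
\Pi_i(t)-\Pi_i(T_*)=O(\eta^2+\|z\|^2),\qquad\int R_iz\,dx=O(\eta+\|z\|^2).
\end{equation}
Also $\mathcal G(t)\le\mathcal G(T_*)+C\eta^2$, so \eqref{coer} gives $\|z\|^2\le C(\eta^2+|\eps|\|z\|+\|z\|^3)$. Thus $\|z\|\le C\eta$, and by continuity the decomposition persists for all $t\ge T_*$. The $\mathcal I_i$ are bounded and satisfy \eqref{mono}, so they have limits. Now \eqref{mid} and \eqref{late} give \eqref{exch}.

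\emph{Step 4: the charges.} Let $s\ge2$. By their weight, the terms of $h_s$ of degree at least three can be written with at most $s-1$ derivatives on each factor. So $Q_s$ controls the $H^s$ norm, given the lower norms. Moreover $W_s$ is bounded on bounded sets of $H^s$, after one integration by parts in its top term $\int\p_x^su\,\p_x^{s+1}F'(u)\,dx$. Since $\dot Q_s=\eps W_s$, induction on $s$ shows that each $H^s$ norm of $u$ is bounded for $|t|\le|\eps|^{-1/2}$ and small $\eps$.

Interpolating with the $H^1$ bounds, $v$ for $|t|\le T_*$ and $z$ for $T_*\le|t|\le|\eps|^{-1/2}$ are $O(|\eps|^{3/4})$ in any fixed $H^s$. The functional $W_n$ is Lipschitz on bounded sets of $H^s$ for large $s$. Both $W_n(U)$ and $W_n(R)$ are $O(e^{-\gamma|t|})$. Hence $W_n(u)=W_n(U)+O(|\eps|^{3/4})$ on $[-T,T]$, and integrating $\dot Q_n=\eps W_n$ gives \eqref{charges}.
\end{proof}

For analytic $F$ other than a quartic polynomial, Theorems \ref{pot} and \ref{pde} show that almost every three-soliton collision redistributes momentum permanently, by an amount of exact order $\eps$. By \eqref{three}, the middle soliton gains what the outer two lose, or the reverse. For $F=u^m$ with integer $m\ge5$, scaling the wave numbers by $\lambda$ replaces $\eps$ by $\eps\lambda^{2m-6}$. So the exchange occurs for \emph{every} $\eps\ne0$, among sufficiently small solitons.

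\section{Conclusions and Discussion}\label{S5}
At first order, quasi-conservation in all multi-soliton collisions is rigid: it holds only when the anomaly can be absorbed into the charge. For Hamiltonian deformations one higher charge decides the matter for all of them. The admissible deformations are then exactly the combinations of charges, currents, current--current terms and total time derivatives. For the families proposed in \cite{AG} the outcome is as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Deformation of the density & QI at first order & Otherwise detected by\\
\hline
$\eps u^m$, integer $m\ge2$ & iff $m\le4$ & three solitons\\
$\eps u\,\p_x^{2n}u$ & iff $n\le2$ & five solitons\\
$u^3\to u^{3+3\eps}$ & no & three solitons\\
\hline
\end{tabular}
\end{center}
This is consistent with the parity argument of \cite{BFZ,AG}, since the symmetric collisions lie in the exceptional null set of Theorem \ref{pot}.

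The classification concerns first order in $\eps$, and $P\in\cT$ does not imply exact conservation. The passage to exact solutions was carried out for smooth potentials only, since a general local deformation need not have a well-posed Cauchy problem. Lemma \ref{key} uses little beyond the rational dependence of multi-solitons on their exponential phases. It would be natural to try it on the sine-Gordon and nonlinear Schr\"odinger models, where quasi-integrability was first studied.

\end{document}
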